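\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title[A short proof of the resolution of foliations]{A short proof of the
resolution of 1-dimensional foliations on 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the resolution theorem stated by Rebelo and Reis for
one-dimensional holomorphic foliations on $(\C^3,0)$. Standard blow-ups centered
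in the singular set make all singularities elementary, except along finitely many
curves. Each of these curves carries one persistent nilpotent point and is removed
by one blow-up of weight~$2$. The only resolution theorems used are those for
curves and for foliations on surfaces. An example shows that the curves must
appear in the statement, and also that the companion theorem of Rebelo and Reis on
semicomplete vector fields fails as stated.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{foliation} $\fol$ will always be holomorphic, singular and of dimension
one. It is locally given by a \emph{representative}, a holomorphic vector field
whose zero set $\mathrm{Sing}(\fol)$ has codimension at least two. A singular
point is \emph{elementary} if the linear part of a representative has a non-zero
eigenvalue, and \emph{nilpotent} if this linear part is nilpotent and non-zero.
Blow-ups are standard unless a weight is mentioned. A sequence of blow-ups is
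\emph{admissible} if each center is smooth and lies in the singular set of the
current transform of $\fol$.

On a surface, an admissible sequence makes all singular points elementary
\cite{Se}. In dimension three there is an obstruction, found by Sancho and Sanz.
A \emph{formal separatrix} is an irreducible invariant formal curve $\Gamma$ not
contained in $\mathrm{Sing}(\fol)$. The \emph{multiplicity} of $\fol$ along
$\Gamma$ is the order of the vector field induced on $\Gamma$ by a representative.
As in \cite{RR}, a nilpotent point is \emph{persistent} if it has a formal
separatrix which, after every admissible sequence, passes through a nilpotent point
and has the same multiplicity. We prove the general resolution theorem of
\cite{RR}, which says that there is no other obstruction.

\begin{thmA}
For every foliation $\fol$ on $(\C^3,0)$ there is a finite sequence of blow-ups
$\fol=\fol_0\leftarrow\fol_1\leftarrow\cdots\leftarrow\fol_n$ with the following
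properties.
\begin{enumerate}
\item The sequence is admissible.
\item The non-elementary singular points of $\fol_n$ are nilpotent and form
finitely many disjoint smooth rational curves, possibly none. Each of these curves
contains exactly one persistent nilpotent point.
\item A single blow-up of weight~$2$ along such a curve leaves only regular or
elementary points above it.
\end{enumerate}
\end{thmA}

The wording differs from \cite[Theorem~A]{RR} in one respect. There, every
non-elementary point of $\fol_n$ is said to be persistent nilpotent, and these
points are said to be finite in number. Read literally this is false: for the
foliation of Section~\ref{sec:ex}, every admissible sequence leaves a whole curve
of nilpotent points. A persistent point has to be counted together with the singular
curve through it, which is also the center of the weighted blow-up in \cite{RR}.
Items (2) and (3) make this precise.

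The same example contradicts Theorem~B of \cite{RR}, on semicomplete vector fields.
For this reason only Theorem~A is proved here.

Besides the resolution of curves by point blow-ups and the Jordan decomposition of
formal vector fields, we use one external result.

\smallskip
\noindent\textbf{Seidenberg's theorem} \cite{Se}. \emph{A germ of foliation on a
surface can be transformed by finitely many point blow-ups so that its singular
points are elementary, and so that all further point blow-ups produce only invariant
exceptional curves and elementary singular points.}

\section{Earlier work and outline}

\subsection{Chronology}
Cano \cite{Ca} obtained a local reduction in dimension three, with formal centers
allowed. Panazzolo \cite{Pa} resolved real analytic vector fields by weighted
blow-ups, using an invariant with six entries read from a Newton polyhedron.
McQuillan and Panazzolo \cite{MP} derived from his algorithm the complex theorem
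for orbifolds, which remains the standard reference; see the survey \cite{CS}.
Cano, Roche and Spivakovsky \cite{CRS} reached log-elementary singularities by local
uniformization along valuations and Piltant's patching theorem \cite{Pi}. The
argument of Rebelo and Reis \cite{RR} starts from \cite{CRS} and \cite{Pi}. None of
these results is used below.

\subsection{Origin of the ideas}
Logarithmic generators and their coefficient ideals come from \cite{Ca}. Our scheme
has three parts: make an order finite by combinatorial blow-ups, prepare finitely
many points, and lower the order by a toric modification. It is the scheme of
Cutkosky \cite{Cu} for morphisms and of Belotto da Silva, Bierstone, Grandjean and
Milman \cite{BBGM} for cotangent sheaves. The order in question is the logarithmic
order of \cite{ATW}, from which we also take the term ``cleaning''. Maximal contact
is used in the form due to Giraud \cite{Gi}.

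The polygon of Section~\ref{sec:branch} is a version of Hironaka's polygon
\cite{Hi} and of Panazzolo's derived polygon, and our packages are modelled on the
Puiseux packages of \cite{CRS}. The normal form \eqref{eq:SS} and its weighted
blow-up are in \cite{RR}, where the role of the formal separatrix is credited to
Cano. Lemma~\ref{lem:pers} is the computation of Sancho and Sanz reported in
\cite{Pa}. The Jordan decomposition is used to study non-invariant divisors in
\cite{MP}.

Three things shorten the proof. First, we add the divergence to the coefficient
ideal, after which a degree count describes a point blow-up
(Lemma~\ref{lem:point}). Second, the polygon serves only to exclude an infinite
chain of points, so it need not be intrinsic or semicontinuous. Third,
non-invariant exceptional divisors are ignored at first, and are dealt with at the
end by running the construction twice.

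\subsection{Plan}
Section~\ref{sec:order} introduces the invariant $\sigma$, and
Section~\ref{sec:prep} lowers it at prepared points. Section~\ref{sec:pers} treats
persistent points and proves a logarithmic version of Theorem~A, assuming that the
preparation terminates (Proposition~\ref{prop:term}). Section~\ref{sec:ex} contains
the example. Proposition~\ref{prop:term} and Theorem~A are proved in
Section~\ref{sec:branch}.

\section{The order of a foliation along the strata of a divisor}\label{sec:order}

A \emph{model} is a manifold obtained from $(\C^3,0)$ by finitely many blow-ups with
smooth centers. We regard it as a germ along the compact preimage of the origin, so
its analytic subsets have finitely many components.

Let $E$ be a simple normal crossings divisor on a model. \emph{Adapted coordinates}
at $p$ consist of equations $x_i$ of the components of $E$ through $p$ and of
\emph{free} coordinates $u_j$. The \emph{stratum} of $p$ is the common zero set of
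the $x_i$. We call $p$ \emph{simple} if it lies on exactly one component, and a
\emph{corner} if it lies on exactly two. A \emph{logarithmic} vector field and its
divergence are
\[
X=\sum a_i\,x_i\dd_{x_i}+\sum b_j\,\dd_{u_j},\qquad
\dv X=\sum x_i\dd_{x_i}a_i+\sum\dd_{u_j}b_j .
\]
The holomorphic functions $a_i,b_j$ are its \emph{coefficients}. The field is
\emph{log regular} where one of them is non-zero.

The \emph{generator} $X$ of $\fol$ is the logarithmic field tangent to $\fol$ whose
coefficients have no common factor. It is unique up to a unit, and it is a
representative if $E$ is invariant by $\fol$. \emph{We assume that the zeros of $X$
lie in $E$.} After a blow-up, the exceptional divisor is added to $E$, and primes
denote the new objects.

Let $J$ be the ideal generated by the coefficients of $X$ and by $\dv X$. It is
independent of all choices, since changing $X$ or the logarithmic volume form by a
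unit changes $\dv X$ by a unit factor and a combination of the coefficients. Put
\[
\sigma(p)=\text{the order at $p$ of the restriction of $J$ to the stratum of $p$.}
\]
A point is \emph{bad} if $X$ vanishes there and all its eigenvalues are zero. At a
zero of $X$, the $a_i(p)$ are eigenvalues and $\dv X(p)$ is the sum of the other
eigenvalues. Hence $\sigma\geq1$ at bad points.

For an ideal $I$, let $\cD I$ be generated by $I$ and its derivatives along
logarithmic fields. Then $\{\sigma\geq s\}$ is the zero set of $\cD^{s-1}J$. If
$\sigma(p)=s\geq1$, this ideal contains a free coordinate at $p$. Such a coordinate
is called a \emph{contact function}.

\subsection{Cleaning}
The \emph{weak transform} of an ideal is its pull-back divided by the largest
possible power of the exceptional equation.

\begin{lemma}\label{lem:mono}
Let $I$ be a coherent ideal whose zero set lies in $E$ and has codimension at least
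two. Suppose that $I$ is locally generated by monomials in adapted coordinates, at
most one free coordinate being involved. Then finitely many blow-ups, each centered
in the zero set of the current weak transform, make this transform trivial. The
sequence is toric in any such coordinates.
\end{lemma}

\begin{proof}
Let $d$ be the maximal order of $I$. The locus of order $d$ is locally a point or a
union of coordinate axes. Two such axes do not lie in the same set of components of
$E$, so its irreducible curves are smooth. Blow up one of these curves if there is
any, and the finitely many points of order $d$ otherwise.

A monomial generator of degree $d$ has a transform of order at most $d$. If a
coordinate $u$ divides it, the points of order $d$ stay on the strict transform of
$\{u=0\}$. To each generator $u^kx^ay^b$ with $k<d$, attach the fractional monomial
$(x^ay^b)^{1/(d-k)}$ on this surface. Each blow-up divides these monomials by the
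exceptional equation. So only finitely many curves are blown up in a row.

If $d$ never dropped, K\"onig's lemma would give an infinite chain of point centers.
By Euclid's algorithm, after finitely many of them one attached monomial
$x^\alpha y^\beta$ divides the others. From then on $\alpha+\beta$ decreases at each
blow-up, because a point is blown up only when $\alpha,\beta<1$. This is impossible
in $\frac1{d!}\Z_{\geq0}$.
\end{proof}

The ideal $\bigcup_j\cD^jJ$ is stable under logarithmic fields, so it is locally
generated by monomials in the $x_i$. Its zero set is $\{\sigma=\infty\}$. Blowing up
a stratum does not change the logarithmic fields, so it replaces this ideal by its
weak transform. Thus Lemma~\ref{lem:mono} makes $\sigma$ finite everywhere, by
blowing up strata on which the generator vanishes. We call this \emph{cleaning}, and
the resulting model \emph{clean}.

From now on the model is clean. Let $s\geq1$ be the maximum of $\sigma$ on the bad
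set, and let $S$ be the analytic set of bad points with $\sigma=s$. Every point of
$S$ is simple or a corner.

\subsection{Point steps}\label{ss:point}
We first recall how orders are computed after a modification that is toric in
adapted coordinates at $p$. Let $q$ lie over $p$, and give arbitrary positive weights
to the components of $E'$ through $q$. The weighted orders of the coordinates at $p$
along these components define a weight $w(h)$ and an initial form $\ini h$ for
$h\in\cO_p$. Up to additive constants, there are adapted coordinates at $q$ that are
Laurent monomials, and those of weight zero are coordinates on the stratum of $q$.
Consequently there is a point $\xi\in\C^3$, at which no $x_i$ vanishes, with the
following property.
\begin{quote}
Let $M$ be a monomial in the equations of $E'$ such that $h/M$ is holomorphic at
$q$. Then $h/M$ is not identically zero on the stratum of $q$ if and only if
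$w(h)=w(M)$. In that case its order on the stratum is the multiplicity of $\ini h$
at $\xi$.
\end{quote}
A free coordinate vanishes at $\xi$ exactly when $q$ lies on the strict transform of
its zero set.

A \emph{point step} at $p\in S$ is the blow-up of $p$ followed by cleaning. Let $q$
lie over $p$, let $\fm$ be the maximal ideal of $p$, and let $t$ be a coordinate at
$p$ generating $\fm\cO_q$. Write $X=gX'$. The logarithmic forms at $q$ are generated
by the $dx_i/x_i$ and the $du_j/t$. Also $g\dv X'-\dv X$ is a combination of the
values of these forms on $X$. Therefore
\begin{equation}\label{eq:N}
tg\,J'=N\cO_q,\qquad\text{where } N=(b_j)_j+\fm J .
\end{equation}

\begin{lemma}\label{lem:point}
We have $\sigma(q)\leq s$. If $\sigma(q)=s$, the step from $p$ to $q$ has one of the
following types, where $g$ is given up to a unit.
\begin{itemize}
\item[(I)] $g=t^s$ and $J'\supset J/t^s$.
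\item[(II)] $p$ is simple, $g=t^{s-1}$ and $J'=N/t^s$. At a simple point, this type
occurs exactly when there are free coordinates $y,z$ such that $X(y)$ has order $s$
on the $z$-axis.
\item[(III)] $p$ is a corner, with coordinates $x,y,u$, and
$X=\kappa(x-cy)^s\dd_u+Y_0$. Here $\kappa c\neq0$, the functions $Y_0(x)/x$ and
$Y_0(y)/y$ lie in $\fm^s$, and $Y_0(u)\in\fm^{s+1}$. Moreover $g=y^s/t$, the function
$x/y-c$ is a free coordinate at $q$, and $t^{s+1}/y^s$ vanishes at $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Normalize $w(t)=1$. Then $w(u_j)=1\leq w(x_i)$, so $\deg\ini h\leq w(h)$. Since the
new model is clean, $n:=w(N)$ equals $w(tg)$. Also $w(J)\leq s$ and $n\leq 1+w(J)$.
Equality in the latter means that $J/g$ is non-zero on the stratum of $q$, so it does
not depend on the choice of weights.

Suppose that $n=1+w(J)$. For $h\in J$ of least weight we get
$\sigma(q)\leq\deg\ini h\leq w(J)\leq s$. If $\sigma(q)=s$, then $w(g)=s$ for every
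choice of weights. This is type I.

Suppose that $n<1+w(J)$. Let $P_j$ be the part of weight $n$ of $b_j$. Some $P_j$ is
non-zero, so $\sigma(q)\leq\deg P_j\leq n<s+1$. Since $w(\dv X)$ and the $w(a_i)$
exceed $n-1$, we have $\sum\dd_{u_j}P_j=0$. Now assume $\sigma(q)=s$. Each non-zero
$P_j$ has degree $s$ and multiplicity $s$ at $\xi$. By quasi-homogeneity it has
multiplicity $s$ along the weighted orbit of $\xi$, hence at the origin. So it is
homogeneous of degree $s$.

If $p$ is simple, $x$ does not divide such a $P_j$, because $x(\xi)\neq0$. Hence
$n=s$ and $g=t^{s-1}$. On $x=0$ the field $\sum P_j\dd_{u_j}$ is non-zero, homogeneous
and divergence free, so it is not a multiple of the radial field. Take a
non-invariant line as the $z$-axis. Conversely, if $X(y)$ has order $s$ on the
$z$-axis, then $n\leq s$, which excludes type I.

If $p$ is a corner, the single polynomial $P$ does not depend on $u$. It is a binary
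form with an $s$-fold root at $\xi$, so $P=\kappa(x-cy)^s$. Thus
$w(x)=w(y)=\theta$ and $n=s\theta<s+1$ for every choice of weights. This gives the
last sentence of (III). A monomial of degree less than $s$ has weight at most
$(s-1)\theta\leq n-1$, so it does not occur in the $a_i$. A monomial of degree at most
$s$ in $X(u)$ has weight at most $n$, so it occurs in $P$.
\end{proof}

\subsection{Levels and curve steps}
Let $x,y,z$ be adapted coordinates, with $x$ an equation of a component of $E$ and
$z$ free. Put $W=\{z=0\}$. We expand $X$ into \emph{levels}:
\[
X=\sum_{k\geq-1}z^kX_k,\qquad X_k=V_k+c_k\,z\dd_z .
\]
Here the $c_k$ are functions of $(x,y)$, the $V_k$ are logarithmic fields in $(x,y)$,
and $V_{-1}=0$. Let $\fa_k\subset\cO_W$ be generated by $c_k$ and the coefficients of
$V_k$. The $\fa_k$ with $k<s$ are not all zero, since $z$ does not divide $X$.

\begin{lemma}\label{lem:levels}
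Let $p\in S$.
\begin{itemize}
\item[(a)] For $k<s$ the coefficients of $V_k$ vanish at $p$. If $p$ is a corner, or
if $x$ divides $V_{s-1}(y)$, then all $\fa_k$ with $k<s$ vanish at $p$.
\item[(b)] The curve $\{x=z=0\}$ lies in $S$ if and only if $x$ divides $\fa_k$ for
all $k<s$. If so, and if $p$ is simple, this curve is all of $S$ near $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Every element of $J$ has order at least $s$ on the $z$-axis. This gives the assertion
on $V_k$, and $c_k(p)=0$ for $k\leq s-2$. The coefficient of $z^{s-1}$ in $\dv X$ is
$\dv V_{s-1}+sc_{s-1}$, and either hypothesis gives $\dv V_{s-1}(p)=0$. This proves
(a).

Applying (a) at the general points of the curve gives the ``only if'' part of (b).
Conversely, the divisibility gives $J\subset(x,z^s)$. It also gives
$X(x)\in x\,(x,z)$, $X(z)\in(x,z^2)$ and $X(y)\in(x,z)$, so the points of the curve
are bad.
\end{proof}

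Let $C$ be an irreducible curve in $S$. It lies in exactly one component of $E$, since
$\sigma=0$ at the general point of a double curve. It also lies in the zero set of
every contact function. So $C$ is smooth and locally of the form $\{x=z=0\}$. Put
\[
\alpha_C=\min\Bigl\{1,\ \min_{k<s}\frac{\ord_x\fa_k}{s-k}\Bigr\}>0 .
\]
This is the largest $\alpha\leq1$ such that $X$ raises weights by at least $s\alpha$
when $x,y,z$ have weights $1,0,\alpha$. For $\alpha\leq1$ that filtration depends only
on $C$ and $E$. Hence so does $\alpha_C$.

We call $C$ \emph{tame} if $\alpha_C=1$. A \emph{curve step} is the blow-up of a tame
curve. Let $t$ generate the pull-back of $(x,z)$. Then $X/t^s$ is logarithmic. We have
$J\subset(x,z)^s$, and some $h\in J$ equals $z^s$ modulo $x$. The function $h/t^s$ has
order at most $s$ on every stratum. So the new model is clean, $\sigma\leq s$ over
$C$, and the formulas in (I) hold. We count curve steps as steps of type I.

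\begin{lemma}\label{lem:contact}
Consider a step from $p$ to $q$ with $\sigma(q)=s$, and a contact function $z$ at $p$.
Assume that the step has type I, or that it has type II and $z\in\cD^{s-1}N$. Then
$z/t$ is a contact function at $q$.
\end{lemma}

\begin{proof}
If $\delta$ is logarithmic at $p$, then $t\delta$ is logarithmic at $q$, and
\[
\delta(h)/t^{j-1}=t\delta(h/t^j)+j\,\delta(t)\,h/t^j .
\]
By induction $z/t\in\cD^{s-1}J'$. So $z/t$ vanishes at $q$, and it is then a free
coordinate.
\end{proof}

A chain of steps \emph{follows} $W=\{z=0\}$ if its points stay on the strict
transforms of $W$. On $W$, a curve step induces an isomorphism, and a point step
induces a point blow-up followed by blow-ups of corners. Suppose that the steps have
types I and II. Let $\mu$ be the product of their functions $t$, chosen as functions
of $(x,y)$, and let $\rho$ be the product over the steps of type II only. The new free
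coordinate is $z'=z/\mu$, and the new levels are
\begin{equation}\label{eq:lev}
X'_k=\rho\,\mu^{k-s}X_k
=\rho\,\mu^{k-s}\bigl(V_k+(c_k-V_k(\mu)/\mu)\,z'\dd_{z'}\bigr).
\end{equation}
In particular, take $z$ to be a contact function. A curve step replaces $C$ by at most
one curve of $S'$ and divides $\fa_k$ by $x^{s-k}$. So \emph{after finitely many curve
steps no tame curve is left}.

\section{On prepared points}\label{sec:prep}

\begin{defi}
A point $p\in S$ is \emph{prepared} if there are adapted coordinates with
$S\subset\{z=0\}$ near $p$, an index $k_0<s$, and a monomial $m\neq1$ in the equations
of $E$ with rational exponents in $[0,1)$, such that:
\begin{itemize}
\item $m^{s-k}$ divides $\fa_k$ for all $k<s$, and $\fa_{k_0}=(m^{s-k_0})$;
\item each $\fa_k$ with $k<k_0$ is zero or generated by a monomial in the equations of
$E$.
\end{itemize}
\end{defi}

If no tame curve passes through $p$, the exponents of $m$ are automatically less than
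$1$, by Lemma~\ref{lem:levels}(b). Let $C=\{x=z=0\}\subset S$ be a non-tame curve. On
a punctured neighborhood in $C$ of any of its points, each $\fa_k$ with $k<s$ is zero
or generated by a positive power of $x$. Thus, \emph{when there are no tame curves,
all but finitely many points of $S$ are prepared}.

\begin{prop}\label{prop:drop}
Let $S_0$ be a union of connected components of $S$, all of whose points are prepared.
There is a finite sequence of blow-ups over $S_0$, centered in zeros of the generator,
after which the model is clean and $\sigma<s$ over $S_0$.
\end{prop}

\begin{proof}
Put $L=(s+1)!$. For a curve $C\subset S_0$, let $K_C$ be the ideal of functions of
weight at least $L\alpha_C$, for the weights $1,0,\alpha_C$. Put $K=\bigcap K_C$. At
$p\in S_0$, the curves of $S$ correspond to the positive exponents of $m$, and these
exponents are the $\alpha_C$. So $K$ is generated by the monomials $z^jM$ with
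$0\leq j\leq L$ and $m^{L-j}\mid M$. Apply Lemma~\ref{lem:mono} to $K$ and then clean.
Near $p$ the whole sequence is toric. As before, write $X=gX'$.

The coefficient of $z^k$ in any element of $J$ is divisible by $m^{s-k}$ for $k<s$.
Since $\sigma(p)=s$, there is $h\in J$ whose coefficient of $z^s$ is a unit. Since
$m^{s-k_0}$ has integral exponents, $k_0\leq s-2$.

\emph{The centers.} The existence of $h$ shows that $g$ divides $z^s$ at every stage.
Let $q$ lie in a center chosen for $K$. Neither of $z^L,m^L$ divides the other at $q$.
So some component $H$ of $E'$ through $q$ has $\ord_Hm>\ord_Hz$, and
$g^{-1}\sum_{k<s}z^kX_k$ vanishes on $H$. Some other coordinate surface through $q$ has
$\ord z>\ord m$. The level $k_0$ shows that $z^s/g$ vanishes on it, so
$g^{-1}\sum_{k\geq s}z^kX_k$ vanishes there. Hence $X'(q)=0$.

\emph{The order.} Let $q$ lie over $p$ in the final model. Take $w$ and $\xi$ as in
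\S\ref{ss:point}; if $y$ is free, then $w(y)=0$ and $y(\xi)=0$. By cleanness, $w(g)$ is
the least weight of a term $z^kX_k$. Write $z=\mu z'$, with $\mu$ a monomial in the
equations of $E'$ and $z'$ a unit or a free coordinate. Then $J'$ contains $J/g$ and
$X(z)/(\mu g)$. We bound $\sigma(q)$ by restricting initial forms to the line through
$\xi$ parallel to the $z$-axis.

If $w(z)<w(m)$, then $z(\xi)\neq0$, because $K\cO_q$ is principal. Here
$w(h)=w(g)=sw(z)$ and $\ini h$ is $z^s$ times a unit. So $\sigma(q)=0$.

If $w(z)>w(m)$, the least weight is attained only at levels $k\leq k_0$, and their
ideals are generated by monomials. So some coefficient of $X$ yields a non-zero
polynomial on the line, of degree at most $k_0+1<s$.

If $w(z)=w(m)$, then $h$ yields a polynomial of degree $s$. It has no term in
$z^{s-1}$, since an integral monomial divisible by $m$ has weight greater than $w(m)$.
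So its multiplicity is less than $s$ when $z(\xi)\neq0$. When $z(\xi)=0$, the level
$k_0$ gives a coefficient of multiplicity at most $k_0+1<s$.
\end{proof}

\section{On Sancho--Sanz points}\label{sec:pers}

\begin{defi}
A \emph{Sancho--Sanz point} is a point where $\fol$ is represented by
\begin{equation}\label{eq:SS}
X=x^n\dd_x+(z+xF)\,\dd_y+xG\,\dd_z ,
\end{equation}
with $n\geq2$, $F(0)=G(0)=0$ and $\dd_yG(0)\neq0$, and has a smooth formal separatrix
$\Gamma$ tangent to the $x$-axis. When a divisor is present we require $E=\{x=0\}$;
then $\sigma=1$.
\end{defi}

\begin{lemma}\label{lem:pers}
A Sancho--Sanz point is persistent nilpotent. After any admissible sequence, the
singular set near the point selected by $\Gamma$ is a smooth curve of nilpotent points.
\end{lemma}

\begin{proof}
Subtract formal series in $x$ from $y$ and $z$ so that $\Gamma$ is the $x$-axis. Then
\begin{equation}\label{eq:SSf}
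X(x)=x^n,\qquad X(y)=zU_1+xyF_1,\qquad X(z)=x(yU_2+zG_1),
\end{equation}
where $U_1,U_2$ are units. The singular set is $\{x=z=0\}$ and consists of nilpotent
points. The blow-up $z=xz'$ of this curve reproduces \eqref{eq:SSf} with the roles of
$y$ and $z$ exchanged. Near $\Gamma$, the blow-up of the origin is the composite of two
such blow-ups. There are no other admissible centers through the point, and the
multiplicity along $\Gamma$ is always $n$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $s=1$, let $p$ be a Sancho--Sanz point, and put $C=\{x=z=0\}$. Blow up $p$, and then
the point over $p$ on the strict transform of $C$. The result is clean. Over a
neighborhood of $p$, its bad set is the disjoint union of the strict transform of $C$,
whose points are prepared, and of a curve $\Lambda$ as in items {\rm(2)} and {\rm(3)} of
Theorem~A.
\end{lemma}

\begin{proof}
After each of the two blow-ups, $J$ contains the transform of $z+xF$, which equals the
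transform of $z$ on the divisor. So the model is clean and its bad points lie on the
strict transform of $W$. Let $\Lambda$ be the line cut by this surface on the first
exceptional divisor $E_1$.

The first blow-up has type II. By \eqref{eq:lev} and $F(0)=0$, it gives
\[
\fa'_0\subset(x),\qquad c'_{-1}=x\,G(x,y,0)/t,\qquad V'_1=tV_1\ \text{log regular}.
\]
On $W'$ the function $x$ is a reduced equation of $\Lambda\cup C$. The function
$G(x,y,0)/t$ has a single zero $p^*$ on $\Lambda$; this zero has order one and is not on
$C$. The second blow-up has type I and is centered at $\Lambda\cap C$. It divides
$c'_{-1}$ by the square of the exceptional equation, and $\fa'_0$ by its first power. So
the new $c_{-1}$ vanishes on the new exceptional curve of $W$ only where this curve meets
$\Lambda$ or $C$, and it does so to order one. This gives the bad set, and shows that $C$
is prepared with $k_0=-1$.

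Now write $x$ for a local equation of $E_1$. Along $\Lambda=\{x=z=0\}$ we have
\[
X=xc\,\dd_z+zX_1+xY_1+z^2Y_2 ,
\]
where $Y_1,Y_2$ are logarithmic for $E\cup W$. The function $c$ is a unit except at
$p^*$, where $\dd_yc\neq0$ and $V_1(y)\neq0$. So all points of $\Lambda$ are nilpotent.

Take the blow-up of weight $2$ defined by the ideal $(x,z^2)$, which depends only on $E_1$
and $\Lambda$. In the chart $x=\tau^2$, $z=\tau v$, the field $X/\tau$ equals
$c\,\dd_v+vX_1$ modulo $\tau$ times a logarithmic field. On $\tau=0$ it is log regular
unless $v=c=0$, and there it has the non-zero eigenvalues $\pm(V_1(y)\,\dd_yc)^{1/2}$. In
the chart $x=z^2x'$, the field $X/z$ is log regular along $x'=z=0$. This proves (3).

Near a point of $\Lambda\setminus\{p^*\}$, blow up $\Lambda$ in the standard way. The
transform is regular in the chart $z=xv$. In the chart $x=zx'$ it is singular along
$x'=z=0$. Blow up this curve, and let $t$ be the exceptional equation. On $t=0$, the field
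$X/t$ equals $(x'/t)\,c\,z\dd_z+(z/t)X_1$, written in the old logarithmic basis, so it is
log regular. Thus no point of $\Lambda\setminus\{p^*\}$ is persistent. The point selected
by $\Gamma$ is persistent by Lemma~\ref{lem:pers}, so it is $p^*$.
\end{proof}

The \emph{preparation} consists in repeating the following round. Perform curve steps until
no tame curve is left. Then perform a point step at each of the finitely many points of $S$
that are neither prepared nor Sancho--Sanz points. The number $s$ is kept fixed throughout.

\begin{prop}\label{prop:term}
The preparation ends after finitely many rounds.
\end{prop}

The proof is given in Section~\ref{sec:branch}. Granting it, we obtain a logarithmic version
of Theorem~A.

\begin{theorem}\label{thm:log}
Start from any model, with $E=\emptyset$. There is a finite sequence of blow-ups, each with
smooth center in the zero set of the current generator, after which the bad set is a
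disjoint union of curves $\Lambda$ as in Lemma~\ref{lem:split}.
\end{theorem}

\begin{proof}
By blowing up points on them, make the curves of $\mathrm{Sing}(\fol)$ smooth, disjoint and
transverse to $E$ at simple points. Blow up these curves and the isolated singular points of
the initial foliation. Now the zeros of $X$ lie in $E$. Clean the model.

While $s\geq2$, Propositions~\ref{prop:term} and~\ref{prop:drop} lower $s$. When $s=1$, apply
Proposition~\ref{prop:term}, and then Lemma~\ref{lem:split} at the finitely many
Sancho--Sanz points. Finally apply Proposition~\ref{prop:drop} to the components of $S$ other
than the curves $\Lambda$.
\end{proof}

\section{An example}\label{sec:ex}

Let $\fol$ be the foliation represented by
\[
Z=x^2\dd_x+(z-xy)\,\dd_y+x\bigl(y-\tfrac12z\bigr)\dd_z .
\]
The origin is a Sancho--Sanz point whose separatrix is the $x$-axis. By
Lemma~\ref{lem:pers}, every admissible sequence leaves a curve of nilpotent points. So the
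non-elementary set cannot be made finite.

Theorem~B of \cite{RR} asserts that the foliation of a semicomplete vector field can be made
elementary by an admissible sequence, unless the field has a non-zero nilpotent linear part.
Put $Q=z^2-xy^2$. Then $Z(Q)=-xQ$, so $xQ$ is a first integral of $Z$. On an orbit of $QZ$
where $xQ=c$ we have $\dot x=cx$ and $\dot Q=-cQ$. Thus $x$ and $Q$ are entire functions of
time, and $(y,z)$ solves a linear system with entire coefficients.

Therefore $QZ$ is complete on $\C^3$, and in particular semicomplete. Its linear part at the
origin is zero, and its foliation is $\fol$. This contradicts Theorem~B and Corollary~C of
\cite{RR}. The step that fails is Corollary~1 of that paper: the invariant surface $\{Q=0\}$
contains the separatrix.

\section{Infinite branches and the proofs of Proposition~\ref{prop:term} and
Theorem~A}\label{sec:branch}

Call a point blown up during the preparation a \emph{stop}. A stop is not prepared, is not a
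Sancho--Sanz point, and lies on no tame curve. Every round after the first takes place over
the stops of the preceding one. So, if the preparation does not end, K\"onig's lemma gives a
\emph{branch} $p_0,p_1,\dots$: each $p_i$ is a point of $S$, obtained from the preceding one
by a point step or a curve step, and infinitely many $p_i$ are stops. We fix such a branch,
and discard initial segments when convenient.

A \emph{package} is the part of the branch from a simple stop to the next simple point. It is
\emph{trivial} if it ends at a simple point of the first blow-up, so that it is a single step
with $t=x$. Curve steps along the branch preserve simple points and corners, by
Lemma~\ref{lem:contact}.

\subsection{Branches that follow a surface or a curve}

\begin{lemma}\label{lem:surface}
Assume that no step has type III.
\begin{itemize}
\item[(a)] The branch contains infinitely many packages.
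\item[(b)] If infinitely many of them are non-trivial, then no tail of the branch follows a
surface $W=\{z=0\}$ with $z$ free.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise we may assume that all $p_i$ are corners. All steps then have type I, so the
branch follows the zero set $W$ of a contact function. On $W$ it induces infinitely many
blow-ups of corners. These eventually order any finite set of fractional monomials by
divisibility. Apply this to the vertices of the Newton polygons of the $\fa_k$, $k<s$, scaled
by $1/(s-k)$. By \eqref{eq:lev}, at late points every non-zero $\fa_k$ is generated by a
monomial, and one of the $\fa_k^{1/(s-k)}$ divides the others. It is not $1$, by
Lemma~\ref{lem:levels}(a). So late stops are prepared, a contradiction.

(b) Suppose that $W$ is followed. The induced infinitely near points of $W$ include infinitely
many corners and infinitely many simple points. So they eventually leave the strict transform of
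any curve, and each non-zero $c_k$ becomes a monomial times a unit.

Apply Seidenberg's theorem to each non-zero $V_k$ with $k<s$. At a late corner, its foliation is
elementary and both components of the divisor are invariant. So $V_k$ is there a Laurent monomial
times a log regular field. Point blow-ups preserve this property.

Hence, at a late simple stop, each $\fa_k$ with $k<s$ is zero or generated by a power of $x$.
Moreover $V_{s-1}$ is zero or a power of $x$ times a log regular field. By
Lemma~\ref{lem:levels}, this last power is positive, hence so are the others, and the stop is
prepared. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:trivial}
If no step has type III, then infinitely many packages are non-trivial.
\end{lemma}

\begin{proof}
Otherwise we may assume that all $p_i$ are simple and that $t=x$ at every step. For
$h\in\cO_{p_i}$, the function $h-h(p_i)$ is divisible by $x$ after the next point step. Iterating
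gives a homomorphism $\bigcup\cO_{p_i}\to\C[[x]]$. This is a smooth formal curve $\Gamma$,
transverse to $E$, whose transforms pass through all the $p_i$.

The zeros of $X$ lie in $E$, so some $X(h)$ has finite order on $\Gamma$. Each step divides $X$ by
$x^s$ or by $x^{s-1}$, and $X(h)$ remains holomorphic. Hence $s=1$, and we may assume that all
steps have type II. They are then the successive point blow-ups along $\Gamma$, and $X$ is simply
pulled back. If a formal function $h$ vanishes on $\Gamma$, then $x^i$ divides $h$ at $p_i$, so it
divides $X(h)$. Thus $\Gamma$ is invariant, and $X(x)$ has a finite order $n\geq2$ on it.

Choose holomorphic coordinates at $p_0$ such that $y$ and $z$ have order at least $n+3$ on
$\Gamma$. At $p_n$, with coordinates $x$, $y/x^n$, $z/x^n$ renamed $x,y,z$, the function $X(x)$ is
$x^n$ times a unit that is constant modulo $x$. Also
\[
(X(y),X(z))\equiv A(x)\,(y,z)\pmod{x^3,\ x^2(y,z)^2}
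\]
for a matrix $A(x)$. The matrix $A(0)$ is nilpotent because $p_n$ is bad, and non-zero because
$\sigma=1$. Divide $X$ by the unit and change $y,z$ linearly. We get the expression \eqref{eq:SS},
with $F,G\in(x^2,y,z)$ and $G$ linear modulo $x$. If $\dd_yG(0)=0$, then $\{x=z=0\}$ is a tame
curve. Otherwise $p_n$ is a Sancho--Sanz point. Both are impossible at a stop.
\end{proof}

\subsection{A polygon}
Adapted coordinates at a simple point are \emph{normal} if $X(y)$ has order $s$ on the $z$-axis and
$V_{s-1}(y)=0$. Given the first condition, the second is obtained by a translation
$z\mapsto z-\varphi(x,y)$ that makes $W$ the zero set of $\dd_z^{s-1}X(y)$. Then $z$ is a contact
function lying in $\cD^{s-1}N$.

Write $X=\sum x^iy^{j-1}z^k\,\Xi_{ijk}$, where each $\Xi_{ijk}$ is a constant combination of
$x\dd_x$, $y\dd_y$, $z\dd_z$. Here $i,j\geq0$. If $j=0$, then $k\geq0$ and $\Xi_{ijk}$ is a multiple
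of $y\dd_y$. Let $\Delta$ be the convex hull of the quadrants
\[
\frac{(i,j)}{s-k}+\mathbb R_{\geq0}^2,\qquad k<s,\quad\Xi_{ijk}\neq0 ,
\]
and let $(\alpha,\beta)$ be its leftmost vertex. Note that $\beta\in\frac1{(s+1)!}\Z_{\geq0}$. A curve
step preserves normal coordinates and translates $\Delta$ by $(-1,0)$.

\begin{lemma}\label{lem:beta}
Let $p$ be a simple stop with normal coordinates.
\begin{itemize}
\item[(a)] If a step of type III is taken before the branch has reached another simple point, then
$\beta>1$.
\item[(b)] If $p$ starts a package with no step of type III, its end point $p'$ has normal coordinates
with $\beta'\leq\beta$. If the package is non-trivial and $\beta'=\beta$, then
$\fa'_k=(x'^{\,\alpha'(s-k)})$ for some $k<s$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\lambda\in\C$, the function
\[
z_\lambda=\dd_z^{s-1}\bigl(X(y)-\lambda y\,X(x)/x\bigr)\in\cD^{s-1}N
\]
is a unit times $z-\varphi_\lambda(x,y)$. By Lemma~\ref{lem:contact}, the branch follows its zero set up
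to $p'$, or up to the corner where the first step of type III is taken.

\emph{Replacing $z$ by $z-\varphi_\lambda$ does not change $\Delta$.} Indeed, positive weights satisfy
$w(z)\leq\min_{(a,b)\in\Delta}(a\,w(x)+b\,w(y))$ exactly when $X$ has weight at least $sw(z)-w(y)$. In that
case $z_\lambda$, and hence $\varphi_\lambda$, has weight at least $w(z)$. So the translation preserves the
weight filtration, and the new polygon is contained in the old one. The same argument, applied to $z_0$ in
the new coordinates, gives the reverse inclusion.

In the $(x,y)$-plane, the branch induces the blow-up of the origin followed by blow-ups of corners. In case
(b), let $H$ be the last exceptional curve. In case (a), let $H$ be the curve obtained by blowing up the
corner where the step of type III is taken. Put $l=\ord_Hx$ and $r=\ord_Hy$. These integers are coprime, and
$l=1$ only for a trivial package. The function $\eta=y^l/x^r$ is a coordinate on $H$. From now on we use
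$z-\varphi_{r/l}$ in place of $z$.

In \eqref{eq:lev} we have $\rho=x$ if $l=1$, and $\rho=y$ otherwise. So the levels $k<s$ that minimize
$\ord_H\fa'_k/(s-k)$ are those having a term on the face of $\Delta$ where $la+rb$ is least. Fix such a
level, and put $d=\beta(s-k)$. Its leading part along $H$ consists of its terms on that face. Their exponents
$j$ lie in $[0,d]$ and are congruent modulo $l$.

In case (a), Lemma~\ref{lem:point} shows that, at the corner, $\fa_k$ has order at least $s-k$ for $k\geq0$,
whereas $c_{-1}$ has order $s$. So the level is $k=-1$, and its leading coefficient has an $s$-fold root at a
point of $H$ with $\eta\neq0,\infty$. The exponents $j\geq1$ therefore spread over a length at least
$ls\geq2s$. Hence $\beta(s+1)\geq2s+1$, and $\beta>1$.

In case (b), $p'$ is a point $\eta=c$ of $H$, with $c\neq0$ if $l>1$. Take a Laurent monomial $x'$ as an
equation of $H$, and put $y'=\eta-c$ and $z'=z/\mu$. These coordinates are normal, because
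\[
X(y')=\frac{l\,y^{l-1}}{x^r}\Bigl(X(y)-\frac rl\,y\,\frac{X(x)}x\Bigr)
\]
and $\rho\,y^{l-1}/x^r$ is a unit at $p'$.

Let $d'$ be the least new exponent $j$ in the leading part of our level, so that $\beta'\leq d'/(s-k)$. If the
coefficient of $\dd_{y'}$ in this part is non-zero, it is a unit times a polynomial in $\eta$ of degree at most
$d/l$. Hence $d'\leq d/l$. If it is zero, no term has $j=0$. Then $d\geq1$, and another coefficient is a unit
times a non-zero polynomial of degree at most $(d-1)/l$. Hence $d'\leq1+(d-1)/l$.

In both cases $\beta'\leq\beta$. If $l\geq2$, equality forces $d=0$ in the first case and $d=1$ in the second.
The leading part then comes from a single term, so $\fa'_k$ is generated by $x'^{\,\alpha'(s-k)}$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop:term}}
We shall use the following condition on adapted coordinates at a point of the branch.
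\begin{itemize}
\item[$(*)$] $V_s$ is log regular, and $V_s(f)/f$ vanishes at the point for some function $f$ on $W$ whose
zero set is $E\cap W$.
\end{itemize}
At a simple point, $(*)$ gives $V_s(y)\neq0$, so a point step there has type II. Conversely, if $V_s(y)\neq0$
at a simple point, then $tV_s$ satisfies $(*)$ along the exceptional curve of $W$, with $f=x$. Curve steps do
not change $V_s$, and blow-ups of corners of $W$ preserve $(*)$. So, by \eqref{eq:lev}, condition $(*)$
persists along steps of types I and II that follow $W$.

\begin{lemma}\label{lem:three}
At most two steps of the branch have type III.
\end{lemma}

\begin{proof}
Consider such a step from $p$ to $q$, with $t=y$ or $t=u$. Put $v=x/y-c$, $\nu=t^{s+1}/y^s$ and $R=t\dd_u$.
Complete $v$ to adapted coordinates at $q$ by functions of $(y,u)$. Then $R$ is a log regular field in these two
coordinates, $R(y)=0$, and
\[
X'=\kappa v^sR+\nu Y,\qquad\text{with } Y=Y_0/t^s\text{ logarithmic}.
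\]
Differentiating a suitable coefficient $s-1$ times gives a contact function $z=v-\varphi$, where $\varphi$ is a
multiple of $\nu$ independent of $v$. For the levels with respect to $z$ we get
\begin{equation}\label{eq:III}
\fa_k\subset(\nu)\ \ (k<s),\qquad V_s\equiv\kappa R\bmod\nu,\qquad
c_{-1}\equiv\nu\,Y(v)|_{W}\bmod\nu^2 .
\end{equation}
So $(*)$ holds at $q$ with $f=y$. If $q$ is simple, we may choose the coefficient so that the coordinates are
normal. Condition $(*)$ then holds at all later points: keep the contact function along steps of type I, take
normal coordinates before a step of type II, and repeat the construction above after a step of type III.

Now let this be the second step of type III, so that $(*)$ holds at $p$. The two coefficients of $V_s$ at $p$ are
not both zero, and a positive combination of them vanishes. Hence they differ, and
$\gamma=X(x)/x-X(y)/y\in\fm^s$ contains the monomial $u^s$. Note that $Y(v)=(x/y)\,\gamma/t^s$.

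Suppose that $q$ is a corner. We can choose weights with $w(x)=w(y)>1$. Then $t=u$ and $\ini\gamma$ is a multiple
of $u^s$, so $Y(v)$ is a unit. By \eqref{eq:III}, $\fa_{-1}=(\nu)$, and the next stop is prepared with $k_0=-1$.
This is impossible.

So $q$ is simple. On the curve $E'\cap W$, the function $Y(v)$ has order at most $s$, because $\ini\gamma$ has
degree $s$ and contains $u^s$. By \eqref{eq:III}, the leftmost vertex of $\Delta$ comes from the level $-1$, and
$\beta\leq1$. By Lemma~\ref{lem:beta}, this inequality persists and excludes any further step of type III.
\end{proof}

\begin{lemma}\label{lem:follow}
Assume that no step has type III. Let $p$ be a simple stop with normal coordinates in which
$\fa_k=(x^{\alpha(s-k)})$ for some $k<s$. Then the branch follows $W$ from $p$ on.
\end{lemma}

\begin{proof}
We have $\alpha>0$ by Lemma~\ref{lem:levels}(a), and $\alpha<1$ because $p$ is a stop. So $e=\alpha(s-k)$
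satisfies $1\leq e\leq s-k-1$. Also $V_{s-1}=xh\cdot x\dd_x$ for some function $h$.

Suppose that $W$ is followed up to $p_i$. There $V_s$ is log regular, with $V_s(y)\neq0$ if $p_i$ is simple. So
Lemma~\ref{lem:contact} applies to a contact function of order one on the $z$-axis. Hence $p_{i+1}$ lies in a
chart $z'=z/\mu$ in which \eqref{eq:lev} holds. Let $z'=\zeta$ at $p_{i+1}$, and let $o$ be the projection of
$p_{i+1}$ to $W'$. We must show that $\zeta=0$.

Some logarithmic form for $E\cup W$ takes the value $x^e$ on $X_k$. Its pull-back is logarithmic, so
$\rho\mu^{k-s}x^e$ is holomorphic. As $\rho$ divides $\mu$, it follows that $\mu^{s-k-1}$ divides $x^e$. Hence
$\mu$ divides $x$.

A logarithmic field on $W$ stays logarithmic when a corner is blown up, and needs at most a factor $t$ when a
simple point is blown up. So $\rho V_j$ is logarithmic for all $j$. The field $x\dd_x$ needs no factor at the
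first blow-up, so the coefficients of $\rho\,x\dd_x$ vanish at $o$. Therefore the coefficients of
\[
V'_{s-1}=(x/\mu)\,h\,\rho\,x\dd_x\qquad\text{and}\qquad V'_j=\mu^{j-s}\rho V_j\quad(j>s)
\]
vanish at $o$, while $V'_s$ is log regular there. So some coefficient of $X'$ restricts, on the $z'$-line over
$o$, to a polynomial of degree $s$ with no term of degree $s-1$. Since $\sigma(p_{i+1})=s$, it has an $s$-fold
root at $\zeta$. Thus $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:term}]
By Lemma~\ref{lem:three} we may assume that the branch has no step of type III. By Lemmas~\ref{lem:trivial}
and~\ref{lem:surface}, it has infinitely many non-trivial packages, and no tail follows a surface. By
Lemma~\ref{lem:contact}, some step has type II, so some stop has normal coordinates.

From there on, Lemma~\ref{lem:beta} gives a non-increasing sequence of numbers $\beta$ in
$\frac1{(s+1)!}\Z_{\geq0}$. Hence some non-trivial package has $\beta'=\beta$. The first stop after that package
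satisfies the hypothesis of Lemma~\ref{lem:follow}. So a tail follows a surface, a contradiction.
\end{proof}

\subsection{Non-invariant divisors}
Theorem~\ref{thm:log} is now proved. Its centers need not be singular for $\fol$, because the generator vanishes
on the non-invariant components of $E$. The next lemma removes this difficulty. Prime exceptional divisors on
different models are identified when they define the same valuation.

\begin{lemma}\label{lem:dicritical}
Only finitely many prime exceptional divisors over $(\C^3,0)$ are not invariant by $\fol$.
\end{lemma}

\begin{proof}
Let $M$ be a model given by Theorem~\ref{thm:log}, with generator $X$. Let $D$ be a non-invariant exceptional
divisor, on some other model, whose image $T$ in $M$ has dimension at most one. At a general point $o\in D$, the
map $\pi$ to $M$ is holomorphic. There are coordinates $\tau,u_1,u_2$ at $o$ with $D=\{\tau=0\}$ and
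$\pi^*X=U\tau^{e+1}\dd_\tau$, where $U$ is a unit and $e\in\Z$. Put $p=\pi(o)$. The Jacobian of $\pi$ is not
identically zero, so $\pi^*$ is injective on formal series. The valuation $v=\ord_\tau\circ\,\pi^*$ satisfies
\begin{equation}\label{eq:val}
v(X(h))=v(h)+e\qquad\text{whenever }v(h)>0 .
\end{equation}

First, $T$ is not contained in a curve $\Lambda$. Otherwise $D$ would lie over a Sancho--Sanz point, and
\eqref{eq:val} would hold, with some integer $e$, for the field \eqref{eq:SSf}. Taking $h=x$ gives $e\geq v(x)$.
Then $h=y$ gives $v(z)\geq v(x)+v(y)$, and $h=z$ gives $v(y)\geq v(z)$. This is absurd, so $p$ is not bad.

Next, $X$ vanishes on $T$. Otherwise it has two independent first integrals at $p$. Their pull-backs are
independent functions of $u_1,u_2$, which cannot factor through $T$. It follows that $v(X^j(h))>0$ for all $h$ and
all $j\geq1$. So $e\geq0$ by \eqref{eq:val}.

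Both $X$ and $\pi^*X$ now vanish at the points considered, and $\pi^*$ intertwines their semisimple parts. That of
$X$ is non-zero. Hence $e=0$, and that of $\pi^*X$ is $U(o)\,\tau\dd_\tau$ after a formal change of $\tau$. Let
$y_1,y_2,y_3$ be formal coordinates at $p$ that diagonalize the semisimple part of $X$. Their eigenvalues are
$U(o)\,v(y_i)$, and $v$ is the monomial valuation with weights $v(y_i)$. So $X$ and $p$ determine $v$ up to a
factor, and $T$ determines $D$.

Finally, $T$ is defined at $p$ by the $y_i$ with non-zero eigenvalue. These lie in the ideal of the components of
$X$, since $X$ is invertible on the corresponding eigenspaces. So $T$ is an irreducible component of the zero set
of $X$. There are finitely many such components, and finitely many exceptional divisors on $M$ itself.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Lemma~\ref{lem:dicritical}, some admissible sequence has the largest possible number of non-invariant
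exceptional divisors. Apply Theorem~\ref{thm:log} to its final model, starting with $E=\emptyset$.

As long as $E$ is invariant, the generator is a representative, so the next center lies in
$\mathrm{Sing}(\fol)$. The extended sequence is then admissible, and by maximality its new exceptional divisor is
invariant. By induction the whole sequence is admissible, and its bad points are exactly the non-elementary
singular points. Items (2) and (3) follow from Lemma~\ref{lem:split}.
\end{proof}

\end{document}
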